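\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\nr}{N_{\mathbb R}}
\newcommand{\dd}{\partial}
\newcommand{\fan}{\operatorname{Fan}}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}

\title{Tropical wave fronts by rounding and homothety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mikhalkin and Shkolnikov proved that tropical wave front propagation instantly turns a convex planar domain into a polygonal domain with canonical angles, and that no new sides appear afterwards. The paper derives this theorem, for bounded and unbounded domains alike, from two observations. One may round up the coefficient of a non-negative coordinate in a non-negative affine function, and a homothety centred in the domain maps a later front into an earlier one. Neither a Diophantine approximation theorem nor the geometry of lattice triangles is needed. Short proofs of the Huygens principle and of the continued fraction formula for a tropical angle follow.
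\end{abstract}

\maketitle

\section{Introduction}
To propagate the boundary of a convex domain in the Euclidean plane, one writes each support line as $\{f=0\}$, where $f$ is non-negative on the domain and has unit gradient, and moves it to $\{f=t\}$. The {\em tropical plane} carries a lattice in place of a metric, and there the gradient of $f$ is required to be a primitive integer covector. Lines with long gradients now move slowly and are overtaken by the others.

The main theorem of Mikhalkin and Shkolnikov \cite[\S\S6--7]{MS} describes the result. At every positive time the front is polygonal, each of its angles is dual to an $A_n$-cone, and its dual fan can only lose rays as time goes on. This is Theorem \ref{main} below, and the purpose of this paper is to simplify its proof.

Suppose that the domain lies in the half-plane $x\ge0$. Then an affine function that is non-negative on the domain stays so when its coefficient of $x$ is increased to an integer. This remark gives a list of inequalities indexed by an integer $n$. The last one in the list detaches the front from the boundary of the domain, and the first one makes the angles canonical. The evolution of the fan is explained separately: a later side is carried to an earlier one by a homothety.

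Part I proves Theorem \ref{main} and the Huygens principle, using only the existence of support lines to a convex set. Part II deduces the other two results announced in the abstract of \cite{MS}, on the caustic and on continued fractions. The Noether-type formula and the classification of the vertices of caustics are not revisited.

Tropical wave fronts go back to \cite{Sh17}. For rational polytopes the same construction is known as the Fine interior, see \cite{Ba}. The use of all non-negative affine functions of integer slope, rather than only the supporting ones, is taken from \cite[\S4]{KS}. The shortest earlier treatment that we know is by Shkolnikov \cite[\S\S1,\,4]{Sh26}. It covers compact bodies in any dimension, and quotes \cite{MS} for the monotonicity of the fan. The present proof differs from these sources in three places.
\begin{itemize}
\item To detach the front from the boundary, \cite{KS}, \cite{MS} and \cite{Sh26} use Diophantine approximation of a support line. Here one division with remainder is enough. It treats rational and irrational lines together and needs no bound on the domain.
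\item To identify the angles, \cite{MS} and \cite{Sh26} study the lattice points of a triangle, which \cite{Sh26} finishes with Pick's formula. Here the rounding already used for the first step gives the normal form of the angle directly.
\item In \cite{MS} the monotonicity of the fan and the Huygens principle rest on the analysis of the vertices, and so does the Huygens principle in \cite{Sh26}. Here neither uses vertices, and we also get a lower bound for the lengths of the sides.
\end{itemize}
The estimate giving local finiteness is the same as in those papers. The two tools are old. Rounding the coefficients of non-negative variables is the idea of Gomory's cutting planes \cite[Ch.~23]{Schr}. The homothety expresses concavity of the distance to the boundary, which is familiar for inner parallel bodies \cite[\S3.1]{Schn} and is applied to level polygons of tropical series in \cite{KLSS}. The recursion in Part II is the classical one for Klein's sails, whose lengths and angles were studied by Karpenkov \cite{Ka}. This connection is pointed out in \cite[\S6]{Sh26}.

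Throughout, $N\approx\Z^2$ is a lattice, $\nr=N\otimes\R$ and $M=\operatorname{Hom}(N,\Z)$. The {\em slope} of an affine function on $\nr$ is its linear part. {\em Tropical coordinates} are two affine functions $x,y$ whose slopes form a basis of $M$. Any affine function of primitive slope can serve as $x$, and then $y$ may be replaced by $\pm y+kx+c$ with $k\in\Z$, $c\in\R$. The {\em tropical length} of a segment of rational direction is measured in units of the primitive vector parallel to it.

\ \\

\noindent{\bf\Large Part I. Tropical wave fronts.}

\section{Monomials and propagation}
Let $\Phi\subset\nr$ be a non-empty closed convex set, and let $\Phi^\circ$ be its interior.

\begin{definition}
A {\em monomial} of $\Phi$ is an affine function with slope in $M\setminus\{0\}$ that is non-negative on $\Phi$. The domain is {\em admissible} if it has a monomial. Each primitive $\lambda\in M$ bounded below on $\Phi$ gives the {\em support monomial} $f_\lambda=\lambda-\inf_\Phi\lambda$. For admissible $\Phi$ and $t>0$ put
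$$\F=\inf_\lambda f_\lambda,\qquad \Phi(t)=\{p\in\nr\ |\ \F(p)\ge t\}.$$
The {\em wave front} at time $t$ is $\dd\Phi(t)$.
\end{definition}

Every monomial equals $kf_\lambda+c$ for some $\lambda$, some integer $k\ge1$ and some $c\ge0$. Hence, for $t>0$,
\begin{equation}\label{all}
p\in\Phi(t)\iff f(p)\ge t\ \text{ for every monomial $f$ of $\Phi$}.
\end{equation}

\begin{definition}
A closed convex set is a {\em polygonal domain} if near each of its points it is cut out by finitely many half-planes of rational slope. Its {\em dual fan} $\fan$ is the union of the rays spanned by the inner normals to its sides. (A segment, a ray or a line has two opposite normals.) The angle at a vertex is {\em canonical of weight $w\ge1$} if the primitive inner normals to its sides are $(1,0)$ and $(1,w)$ in some basis of $M$, i.e. if they span an $A_{w-1}$-cone.
\end{definition}

\section{Rounding and homothety}

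\begin{lemma}[Rounding]\label{round}
Let $x$ be a support monomial of $\Phi$. Let $g$ be an affine function, non-negative on $\Phi$, that is not a function of $x$ alone. There are tropical coordinates $x,y$ in which $g=w(\alpha x+y)$ with real $w>0$ and $0<\alpha\le1$. For every integer $n$ with $1\le n\le1/\alpha$ the function
\begin{equation}\label{rounded}
x+ny=\frac nw\,g+(1-n\alpha)\,x
\end{equation}
is a monomial of $\Phi$.
\end{lemma}
\begin{proof}
The normal form is reached by a substitution $y\mapsto\pm y+kx+c$. The left-hand side of \eqref{rounded} has a non-zero integer slope, and the right-hand side is non-negative on $\Phi$.
\end{proof}

\begin{lemma}[Homothety]\label{homo}
If $q\in\Phi$, $p\in\Phi(t)$ and $0<\theta<1$, then $(1-\theta)q+\theta p\in\Phi(\theta t)$.
\end{lemma}
\begin{proof}
Every monomial is at least $0$ at $q$ and at least $t$ at $p$.
\end{proof}

\section{The wave front and its dual fan}
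Let $l_\lambda(t)\in[0,\infty]$ be the tropical length of $\Phi(t)\cap\{f_\lambda=t\}$.

\begin{theorem}[{cf. \cite[\S\S6--7]{MS}}]\label{main}
Let $\Phi$ be admissible and $t>0$.
\begin{itemize}
\item[(a)] The set $\Phi(t)$ is a polygonal domain contained in $\Phi^\circ$. In particular, it is a finite polygon if $\Phi$ is compact.
\item[(b)] If $\Phi(t)$ has non-empty interior, then all its angles are canonical.
\item[(c)] If $t'>t$, then $\fan(\Phi(t'))\subset\fan(\Phi(t))$. More precisely, $l_\lambda(t)\ge\frac t{t'}\,l_\lambda(t')$ for every support monomial $f_\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $p\in\Phi(t)$, and suppose that $p\notin\Phi^\circ$. Then some non-constant affine function $g$ is non-negative on $\Phi$ and has $g(p)\le0$. By \eqref{all}, every monomial is at least $\F(p)>0$ at $p$, so no positive multiple of $g$ is a monomial. Choose a support monomial $x$ with $x(p)<2\F(p)$. Then $g$ is not a function of $x$ alone, and we apply Lemma \ref{round} with $n=\lfloor1/\alpha\rfloor$. Since $2n\ge n+1>1/\alpha$, we have $1-n\alpha<\frac12$. The value of the monomial \eqref{rounded} at $p$ is therefore at most $x(p)/2<\F(p)$, a contradiction.

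Thus $\Phi$ contains a disc of some radius $2r>0$ about $p$, in an auxiliary Euclidean metric. On the concentric disc of radius $r$ we have
\begin{equation}\label{norm}
f_\lambda\ge r\|\lambda\|,
\end{equation}
so all but finitely many of the inequalities $f_\lambda\ge t$ hold throughout this disc. This proves (a). It also shows that a side with primitive inner normal $\lambda$ lies on the line $f_\lambda=t$, so that $\fan(\Phi(t))$ is spanned by the $\lambda$ with $l_\lambda(t)>0$.

\smallskip
(b) The two sides at a vertex $p$ lie on lines $x=t$ and $g=t$, where $x$ and $g$ are support monomials. Apply Lemma \ref{round} with $n=1$ and evaluate \eqref{rounded} at $p$:
$$t\le \frac tw+(1-\alpha)t,\qquad\text{that is,}\qquad w\alpha\le1.$$
But $w\alpha$ and $w$ are the coefficients of $g$, so they are positive integers. Hence $g=x+wy$.

\smallskip
(c) Take $x=f_\lambda$ as the first tropical coordinate. Let $E\subset\Phi(t')$ be a segment of finite length $l>0$ on the line $x=t'$, and let $q\in\Phi$ be a point with $\epsilon=x(q)<t$. The homothety with centre $q$ and ratio $\theta=(t-\epsilon)/(t'-\epsilon)$ takes $E$ to a segment $E_q$ of length $\theta l$ on the line $x=t$. By Lemma \ref{homo}, all monomials are at least $\theta t'\ge t-\epsilon$ on $E_q$. If we can take $\epsilon=0$, as we always can for compact $\Phi$, then $E_q\subset\Phi(t)$ and we are done.

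In general $\epsilon$ can be taken arbitrarily small. Remove a piece of length $\epsilon$ from each end of $E_q$. A monomial involving $y$ is at least $t$ on what remains, since its coefficient of $y$ is a non-zero integer. So is a monomial depending on $x$ alone, since it is at least $0$ at $x=0$ and at least $t'$ at $x=t'$. Hence $l_\lambda(t)\ge\theta l-2\epsilon$, and this tends to $lt/t'$ as $\epsilon\to0$.
\end{proof}

\begin{remark}
We let asymptotes of $\Phi$ count as support lines, as does the tropical series in \cite[\S10]{MS}. If support lines are required to meet $\Phi$, the theorem holds with the same proof. Keep only the monomials that attain their minimum on $\Phi$, and choose $g$ in (a) with this property. The function \eqref{rounded} then has it too, since it is either a multiple of $g$ or has compact sublevel sets in $\Phi$. In (c) one takes $\epsilon=0$.
\end{remark}

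\section{The Huygens principle}
The next proof does not depend on Theorem \ref{main} and is valid in any dimension. We agree that the empty set propagates to itself.

\begin{theorem}[{\cite[\S8]{MS}}]
If $\Phi$ is admissible and $s,t>0$, then $(\Phi(t))(s)=\Phi(t+s)$.
\end{theorem}
\begin{proof}
We may assume that $\Phi(t)\ne\emptyset$. If $f$ is a monomial of $\Phi$, then $f-t$ is a monomial of $\Phi(t)$. This gives $(\Phi(t))(s)\subset\Phi(t+s)$.

Conversely, let $p\in\Phi(t+s)$ and let $g$ be a monomial of $\Phi(t)$. For all $q\in\Phi$, Lemma \ref{homo} gives $\frac{sq+tp}{s+t}\in\Phi(t)$, so $s\,g(q)+t\,g(p)\ge0$. Thus $g+\frac ts\,g(p)$ is a monomial of $\Phi$. Its value at $p$ is at least $t+s$, which means that $g(p)\ge s$.
\end{proof}

\ \\

\noindent{\bf\Large Part II. Caustics and continued fractions.}

\section{The caustic}
The {\em caustic} $\K_\Phi$ consists of the vertices of all $\Phi(t)$ with non-empty interior, taken with their weights, together with the {\em final locus}, taken with weight $2$. The final locus is the non-empty $\Phi(t)$ without interior, if there is one. The following deduction is that of \cite[\S10]{MS}, and we recall it for completeness.

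\begin{corollary}[\cite{Sh17}, \cite{MS}]
The caustic is a tropical analytic curve in $\Phi^\circ$, i.e. a locally finite balanced graph with straight edges of rational slope.
\end{corollary}
\begin{proof}
By \eqref{norm}, on $\Phi^\circ$ the function $\F$ is positive and is locally a minimum of finitely many $f_\lambda$. The corner locus of such a minimum is a balanced graph, in which the edge separating the regions of $f_\lambda$ and $f_\mu$ has the tropical length of $\lambda-\mu$ as its weight, see \cite{IMS}. A point $p\in\Phi^\circ$ with $\F(p)=t$ is off this graph exactly when only one $f_\lambda$ equals $t$ at $p$, that is, when $\Phi(t)$ is a half-plane near $p$. So the graph is $\K_\Phi$. The length of $\lambda-\mu$ is $w$ at a canonical angle of weight $w$, and is $2$ along the final locus, where $\mu=-\lambda$.
\end{proof}

\section{Continued fractions}
Let $\Sigma\subset\nr$ be a strictly convex angle with apex at the origin and boundary rays $R_1,R_2$, where $R_1$ has rational slope. Choose a basis of $N$ so that $R_1$ is spanned by $(1,0)$ and $R_2$ by $(-\alpha,1)$, $\alpha\in\R$. The class of $\alpha$ in $\R/\Z$ is the invariant $ta(R_1R_2)$ of \cite[\S17]{MS}.

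The support monomials of $\Sigma$ are linear, so $\Sigma(t)=t\,\Sigma(1)$. Hence the caustic consists of the rays through the vertices of $\Sigma(1)$. The {\em length gradient} of a bounded side of $\Sigma(t)$, i.e. the derivative of its tropical length, is its length at time $1$.

\begin{theorem}[{\cite[\S17]{MS}}]
Let $w_1,w_2,\dots$ be the weights of the rays of $\K_\Sigma$, counted from $R_1$, and let $s_j$ be the length gradient of the side between the rays number $j$ and $j+1$. Then
$$ta(R_1R_2)=\cfrac{1}{w_1+\cfrac{1}{s_1+\cfrac{1}{w_2+\cdots}}}\pmod 1.$$
The fraction is finite exactly when $R_2$ has rational slope, and then it ends with a weight.
\end{theorem}
\begin{proof}
Support monomials take positive integer values at the integer points of $\Sigma^\circ$, so these points lie in $\Sigma(1)$. Hence $\Sigma(1)$ has an unbounded side on the line $y=1$. Walk along $\dd\Sigma(1)$ starting with this side. Let $b_0=(-1,0),b_1,\dots$ be the primitive directions of the walk, and $v_1,v_2,\dots$ the vertices.

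In the coordinates of the proof of Theorem \ref{main}(b), which are now linear, a vertex of weight $w$ is the point $(1,0)$, and the sides leave it in the directions $(0,1)$ and $(w,-1)$. Therefore the $v_j$ are integer points, the $s_j$ are positive integers, and
\begin{equation}\label{walk}
b_j=b_{j-1}+w_jv_j,\qquad v_{j+1}=v_j+s_jb_j.
\end{equation}

Return to the original coordinates and let $\xi=x+\alpha y$, so that $\Sigma=\{y\ge0,\ \xi\ge0\}$. Put $r_{2j-1}=\xi(v_j)$ and $r_{2j}=-\xi(b_j)$. Then $r_0=1$, and $r_1=\alpha\pmod 1$ because $v_1$ is an integer point with $y=1$. We have $r_{2j-1}>0$, since $v_j\in\Sigma^\circ$. We also have $r_{2j}\ge0$, since this is the value at $(-\alpha,1)\in\Sigma$ of the inner normal $\det(\,\cdot\,,b_j)$, which is a monomial of $\Sigma$. Applying $\xi$ to \eqref{walk} gives
$$r_{2j-2}=w_jr_{2j-1}+r_{2j},\qquad r_{2j-1}=s_jr_{2j}+r_{2j+1}.$$

If there is a last vertex $v_k$, then the last side is a ray in $\Sigma$, so $\xi(b_k)\ge0$ and $r_{2k}=0$. The relations then express $r_1/r_0$ as the stated finite fraction, and $\alpha$ is rational. Otherwise they show that the $r_i$ are positive and strictly decreasing. So they are the steps of a non-terminating Euclidean algorithm for $r_1/r_0$, with quotients $w_1,s_1,w_2,\dots$, and $\alpha$ is irrational.
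\end{proof}

\begin{example}
For the angle spanned by $(1,0)$ and $(3,7)$, considered in \cite{MS}, the walk has $v_1=(1,1)$, $b_1=(0,1)$, $v_2=(1,2)$ and $b_2=(3,7)$. The numbers $7r_i$ are $7,4,3,1,0$, and the quotients are $w_1=1$, $s_1=1$, $w_2=3$.
\end{example}

\end{document}
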